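# Stochastic Job Shops: Safety Lags and the Range of Achievable Regret

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study makespan minimization in a job shop with a fixed number of machines, many jobs and independent random processing times. Regret is the expected excess of a policy's makespan over that of the best schedule in hindsight. For many copies of a few jobs and a single bottleneck machine, Dai and Weiss (2002) obtained a logarithmic gap. We allow arbitrary jobs and any number of bottlenecks. Our bounds depend on the largest expected machine load $T$ and on a linear programming quantity $\Delta$, the *depth* of the instance. First, under nondegenerate noise, every policy has regret at least $c\sqrt T e^{-C\Delta^2/T}-C$. Second, under a second moment condition, machine sequences computed from the means alone have regret $O(\min\{\sqrt T,T/\Delta\})$, which is best possible in terms of $T$ and $\Delta$. Third, for a fixed set of job types with light tails, such sequences match the lower bound for every order vector, up to the values of the constants. In particular, with $N$ copies of a fixed set of jobs, the optimal regret is either $O(1)$ or $\Theta(\sqrt N)$. A geometric condition on the routes decides which.

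## 1. Introduction

In a job shop, each job visits machines in a prescribed order, and each machine handles one operation at a time. No schedule can finish before the busiest machine has done its work. When processing times are known and the shop is of fixed size, this bound is attainable up to a constant multiple of the longest operation (Sevast'janov 1994).

In practice, the duration of an operation is learned by performing it. A machine may then stand idle because another machine has run late. Dai and Weiss (2002) protect a unique bottleneck with safety stocks. With $N$ jobs on each of a few routes and light-tailed processing times, they lose $O(\log N)$ with probability $1-1/N$. Their result does not say whether the logarithm is needed. It also does not cover distinct jobs, or shops in which several machines are equally loaded. The latter case matters because production lines are often balanced by design.

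We therefore ask: *(i) Which features of a shop determine the cost of not knowing the processing times? (ii) Which policies achieve the smallest cost? (iii) Exactly when does the cost stay bounded as the volume grows?* Our contributions address these questions in turn.

(i) *A lower bound for every instance.* The depth $\Delta$ measures how far the machines can be moved ahead of or behind one another by choosing which work to do first. If $\Delta=O(\sqrt T)$, every policy has regret $\Omega(\sqrt T)$ (Theorem 1).

(ii) *An open-loop algorithm.* We separate consecutive operations of a job by a planned lag that widens linearly from both ends of the horizon. The resulting fixed sequences have regret $O(\min\{\sqrt T,T/\Delta\})$ for arbitrary jobs (Theorem 2). This rate cannot be improved (Proposition 1).

(iii) *A classification.* For a fixed set of job types, we obtain matching bounds for all order vectors (Theorem 3). In the model of Dai and Weiss, we determine exactly which shops have bounded regret (Corollary 1). These include all shops with one bottleneck, and finite variance suffices.

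### 1.1 Related Literature

**Deterministic shops.** The use of the Steinitz lemma in scheduling is surveyed by Sevast'janov (1994). Our rounding step, and the constant shift between stages, follow that method. Bertsimas and Gamarnik (1999) and Bertsimas and Sethuraman (2002) construct schedules from fluid relaxations.

**Stochastic shops.** Dai and Weiss (2002) is the closest earlier work. Nazarathy and Weiss (2010) treat non-identical jobs with a fluid heuristic and give extensive computational evidence. The abstract of Gu et al. (2018) reports an $O(1)$ expected gap for a fluid-tracking policy with groups of similar jobs. We have not checked its hypotheses, and it may overlap with the bounded case of Corollary 1. Against the hindsight benchmark, Theorem 1 shows that such a bound cannot hold for all shops. Square-root effects in balanced tandem lines are classical (Glynn and Whitt 1991). Meyn (2005) studies safety stocks that vary with the state.

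**Techniques.** Bounded regret against hindsight is known in online resource allocation (Arlotto and Gurvich 2019, Vera and Banerjee 2021). Two of our devices have counterparts in the multisecretary analysis of Besbes et al. (2022). One is a protective margin that depends on the time remaining. The other is a lower bound in which the second half of the horizon penalizes decisions forced in the first. We also approximate a random walk by a path of small variation inside a tube, as in Burdzy et al. (2009) and Ghomrasni and Łochowski (2013). The estimates we need are proved here.

**Organization of the paper.** Section 2 gives the model and Section 3 the lower bounds. Section 4 presents the algorithm. Section 5 treats fixed product lines, and Section 6 concludes. Proofs are in the appendix.

## 2. Model

There are $m$ machines and finitely many jobs, all present at time zero. Job $j$ is a chain of operations $(j,1),\dots,(j,k_j)$ with $k_j\le K$. Each operation requires a specified machine, and routes may revisit machines. Preemption is not allowed. The durations $p_o\ge0$ are independent, with known distributions and means $\mu_o\in(0,1]$. Write $e_o=p_o-\mu_o$.

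**Assumption 1 (Second moments).** There is a random variable $X\ge0$ with $v=\mathbb E X^2<\infty$ that stochastically dominates every $|e_o|/\mu_o$.

**Assumption 2 (Nondegenerate noise).** There is $\kappa>0$ with $\mathbb E|e_o|\ge\kappa$ for every $o$.

Assumption 1 is in force throughout. Assumption 2 is used only for lower bounds.

A *policy* builds a feasible schedule in nondecreasing order of start times. It chooses the next operation and its start time as a function of an independent random seed and the durations of the operations already started. This class contains all non-anticipative policies.

Let $Z^\pi$ be the makespan of policy $\pi$, and $Z^{\rm hs}$ the optimal makespan given all durations. Define
$$\mathrm{Regret}(\pi)=\mathbb E[Z^\pi-Z^{\rm hs}],\qquad \mathrm{Regret}^\star=\inf_\pi\mathrm{Regret}(\pi).$$
Let $W_i$ be the total duration of the operations on machine $i$, and put
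$$W=\max_iW_i,\qquad L_i=\mathbb EW_i,\qquad T=\max_iL_i,\qquad S_i=T-L_i .$$
We assume $T\ge1$. Machine $i$ is a *bottleneck* if its slack $S_i$ is zero.

We use two published results.

* **Sevast'janov's bound** (Sevast'janov 1994). There is $C_0=C_0(m,K)$ such that, for all durations,
$$W\le Z^{\rm hs}\le W+C_0\max_op_o. \tag{1}$$
* **The Steinitz lemma** (Grinberg and Sevast'janov 1980). In any norm on $\mathbb R^d$, vectors of norm at most one with sum zero can be ordered so that every partial sum has norm at most $d$.

The letters $c,C$ denote positive constants that may change from line to line. Unless stated otherwise, they depend only on $m,K,v$ and, in lower bounds, $\kappa$.

## 3. Fundamental Limits on Achievable Makespan

### 3.1 The Depth of an Instance

Let $P_{jk}\in\mathbb R^m$ be the expected work that the first $k$ operations of job $j$ place on each machine. Put $P_{j0}=0$, $P_j=P_{jk_j}$, and
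$$g_j(y)=\max_{0\le k\le k_j}\ y\cdot\big(P_{jk}-\tfrac12P_j\big)\ \ge\ \tfrac12|y\cdot P_j| .$$

**Definition 1 (Depth).**
$$\Delta=\min_{\|y\|_1=1}\Big\{\sum_jg_j(y)+\frac12\sum_i|y_i|S_i\Big\}.$$

The function $\sum_jg_j$ is the support function of the work vectors of partial schedules, centered at $L/2$. So $\Delta$ is the largest imbalance among machines that can be arranged in every direction at half time, with slack counted as a resource. We have $0\le\Delta\le T/2$, and $\Delta$ is computed by $2^m$ linear programs.

**Example 1 (One bottleneck).** If all machines but one have slack at least $\theta T$, where $0<\theta\le1$, then $\Delta\ge\theta T/4$ for arbitrary jobs.

**Example 2 (Balanced flow shop).** Take $N$ jobs with route $1\to2$ and means $(1,1)$. Then $\Delta=0$. Adding $n$ jobs with means $(1,\frac12)$ and $n$ with means $(\frac12,1)$ keeps the loads equal and gives $\Delta=n/4$.

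**Example 3 (Re-entrant line).** Take $N$ jobs with route $1\to2\to1$ and means $(\frac12,1,\frac12)$. Both machines are bottlenecks, yet $\Delta=N/6$.

### 3.2 Lower Bounds on Regret

**Theorem 1 (Lower bound).** *Under Assumptions 1 and 2, every instance satisfies*
$$\mathrm{Regret}^\star\ \ge\ c\sqrt T\,e^{-C\Delta^2/T}-C .$$

Let $y$ attain the depth. Suppose the machines with $y_i>0$ run fast in the first half of the horizon and slowly in the second, while the others do the opposite. Total loads are then normal, so the hindsight makespan stays near $T$. An online policy must let the fast machines get ahead in the first half, but precedence limits their lead to order $\Delta$. Appendix A makes this precise by a change of measure.

Polynomial regret can persist when $\Delta$ is much larger than $\sqrt T$.

**Proposition 1 (Intermediate rates).** *Let $N^{-1/2}\le\theta\le\frac12$. Take $N$ jobs with route $1\to2$. The first operation lasts $1-\theta\pm\frac12$ with equal probabilities, and the second lasts $1$. Then $T=N$, $\theta N/8\le\Delta\le\theta N/2$, and $\mathrm{Regret}^\star\ge cT/\Delta-C$ for absolute constants $c,C$.*

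## 4. A Design Principle for Near-Optimal Schedules

### 4.1 Widening Lags

A fixed safety stock must be large enough for the whole horizon, and it must be built at the start and cleared at the end. But fluctuations over the first or last $t$ time units have size only $\sqrt t$. A lag proportional to the distance from the nearer end costs little and soon dominates them. Depth allows us to create such lags while keeping all bottlenecks busy.

For planning purposes, add for each machine $i$ a *slack job*, consisting of one operation on $i$ with mean $S_i$. Slack jobs are never processed. Let $\bar J$ be the enlarged job set. Then
$$\sum_{j\in\bar J}P_j=T\mathbf 1,\qquad \Delta=\min_{\|y\|_1=1}\sum_{j\in\bar J}g_j(y).$$

**Definition 2 (Plan).** Let $0<s\le T$ and $0\le\varepsilon\le1/(4K)$. An $(s,\varepsilon)$-*plan* is a family $a_j,z_{jk}$, $j\in\bar J$, satisfying
$$\sum_ja_jP_j=s\mathbf 1,\qquad\sum_{(j,k)\text{ on }i}\mu_{jk}z_{jk}=\frac s2\quad\text{for every }i,\tag{2}$$
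$$\frac{s}{4T-3s}\le a_j\le1,\qquad z_{j1}\le a_j,\qquad z_{jk_j}\ge0,\qquad z_{jk}-z_{j,k+1}\ge2\varepsilon a_j .\tag{3}$$

A plan defines a nondecreasing fluid path $x_{jk}$ by linear interpolation through
$$(0,0),\qquad(s/2,\ z_{jk}),\qquad(T-s/2,\ z_{jk}+1-a_j),\qquad(T,1).$$
We set $x_{jk}=0$ before time $0$ and $x_{jk}=1$ after time $T$. By (2), every machine works at rate one on each of the three pieces. The first piece builds stock, the second holds it, and the third clears it. If $s=T$, then all $a_j=1$ and the second piece is absent.

Put $B=K(mK+1)\big[2m+K\binom{K+3}2\big]$.

**Algorithm 1: Widening Lags (WL).** *Input:* $(s,\varepsilon)$ for which a plan exists, and $\lambda\ge16B$.

1. Choose a vertex of the polytope (2)–(3). Group the real jobs that have the same $k_j$, $a_j$ and $(z_{jk})_k$.
2. Give job $j$ the vector $V_j\in[0,1]^{mK}$ whose entry $(i,k)$ is $\mu_{jk}$ if $(j,k)$ uses machine $i$, and zero otherwise. Order each group by the Steinitz lemma in the maximum norm, applied to these vectors minus their group average. The $q$-th job in a group of size $n$ gets label $u_j=q/n$.
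3. Give operation $(j,k)$ the planned time $\tau_{jk}=\min\{t:x_{jk}(t)\ge u_j\}+(k-1)\lambda$.
4. Each machine processes its operations in order of planned time, starting each as early as possible. Ties follow a fixed order.

Planned times strictly increase along each job, so the sequences cannot deadlock.

### 4.2 Performance Analysis

**Theorem 2 (Upper bound).** *For every instance, WL with $s=T$ and suitable $\varepsilon,\lambda$, depending only on the routes and means, satisfies*
$$\mathrm{Regret}(\mathrm{WL})\le\mathbb E[Z^{\rm WL}-W]\le C\min\{\sqrt T,\ T/\Delta\}.$$

*Discussion of Theorem 2.* The jobs may all be different. Together with Theorem 1, the result locates the threshold for square-root regret. Under both assumptions and as $T\to\infty$, the optimal regret is $\Theta(\sqrt T)$ if $\Delta=O(\sqrt T)$, and it is $o(\sqrt T)$ if $\Delta/\sqrt T\to\infty$. Proposition 1 shows that the rate $T/\Delta$ is optimal at every order of $\Delta$ between $\sqrt T$ and $T$. In particular, every exponent in $(0,\frac12]$ occurs. In Example 1 the regret is $O(1/\theta)$, however many jobs there are.

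## 5. Sharp Guarantees for a Fixed Product Line

A *product line* is a finite set of job types. Each type specifies a route and nondegenerate duration distributions with finite variance. Assumptions 1 and 2 then hold. An *order vector* gives the number of jobs of each type. Constants in this section may depend on the product line.

**Theorem 3 (All order vectors).** *Suppose that every duration in the product line has a finite exponential moment. For every order vector, WL with suitable parameters satisfies*
$$c\sqrt Te^{-C\Delta^2/T}-C\ \le\ \mathrm{Regret}^\star\ \le\ \mathrm{Regret}(\mathrm{WL})\ \le\ C\sqrt Te^{-c\Delta^2/T}+C .$$

*Discussion of Theorem 3.* The constants do not depend on the order vector, so exact ties and near ties between machines are both covered. The transition to bounded regret occurs when $\Delta$ has order $\sqrt{T\log T}$. In Example 2, adding a large enough multiple of $\sqrt{N\log N}$ unbalanced jobs reduces the regret from $\Theta(\sqrt N)$ to $O(1)$.

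Now fix an order vector and take $N$ copies of it. Restrict the prefix vectors $P_{jk}$ of its jobs to the bottleneck coordinates, and let $\mathcal C$ be the convex cone they generate. This cone contains $\mathbf 1$. Constants may now also depend on the fixed order vector.

**Corollary 1 (Dichotomy).** *Assume only finite variances.*

*(a) If $\mathbf 1$ is an interior point of $\mathcal C$, then $\mathrm{Regret}(\mathrm{WL})=O(1)$. This always holds when the bottleneck is unique.*

*(b) Otherwise, $\mathrm{Regret}^\star$ and $\mathrm{Regret}(\mathrm{WL})$ are both $\Theta(\sqrt N)$.*

**Corollary 2 (Tail bound).** *In case (a), if the durations have finite exponential moments, then $\mathbb P(Z^{\rm WL}-W>x)\le Ce^{-cx}$ for all $N$ and all $x\ge0$.*

Taking $x$ proportional to $\log N$ gives a guarantee of the form proved by Dai and Weiss. Corollary 2 strengthens it to a tail bound independent of $N$, and extends it to every shop in which bounded regret is possible.

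## 6. Conclusion

The depth determines when a stochastic job shop has square-root regret. For a fixed product line with light tails, it also describes the transition to bounded regret. Fixed sequences computed from the means attain these rates.

Some questions remain. For arbitrary jobs with $\Delta\gg\sqrt T$, depth alone does not determine the regret, as Example 2 and Proposition 1 show. We also do not identify the leading constant in Corollary 1(b), and we do not treat preemption.

# Appendix

Appendix A proves the lower bounds. Appendix B analyzes WL and proves Theorem 2. Appendix C proves Theorem 3, and Appendix D proves the corollaries.

## A. Proofs of the Lower Bounds

### A.1 Proof of Theorem 1

Fix a policy $\pi$ and a vector $y$ attaining $\Delta$. Let $\sigma_i=1$ if $y_i\ge0$, and $\sigma_i=-1$ otherwise. Put
$$\omega=\sqrt{3mvT}+2,\qquad b=\frac{2\,[5\Delta+(2C_0+5)\omega]}{T},\qquad \Gamma=\frac\omega4\,e^{-b^2mT/\kappa^2}.$$
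Since $c\sqrt T\le\omega\le C\sqrt T$, we have $\Gamma\ge c\sqrt Te^{-C\Delta^2/T}$. If $b>\kappa/4$, then $\Gamma\le C$ and the theorem is trivial. So assume $b\le\kappa/4$. Since $\kappa\le2$, this gives $b\le\frac12$. We show that $\mathrm{Regret}(\pi)\ge\Gamma$.

**Change of measure.** Define $\mathbb Q$ by drawing each duration when its operation is started. Suppose $o$ is started on machine $i$ after operations of total mean $w$ have been started there. Draw $p_o$ with density $1+\gamma_o\psi_o$ relative to its original law, where
$$\psi_o=\operatorname{sgn}e_o-\mathbb E\operatorname{sgn}e_o,\qquad \gamma_o=\mp\,\sigma_i\,b\mu_o/\mathbb E|e_o| .$$
Use the minus sign if $w<L_i/2$, and the plus sign otherwise. The density lies in $[\frac12,\frac32]$, and it shifts the mean by $\mp\sigma_ib\mu_o$.

The conditional second moment of this density under $\mathbb P$ is at most $1+b^2\mu_o/\kappa^2$. This bound does not depend on the history, and every operation is started exactly once. Hence
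$$\mathbb E(d\mathbb Q/d\mathbb P)^2\le e^{b^2mT/\kappa^2}.\tag{4}$$

Under $\mathbb Q$, subtracting conditional means from the durations on machine $i$ gives a martingale with variance at most $\frac32vT$. By the $L^2$ maximal inequality and a union bound, all $m$ martingales stay within $\sqrt{3mvT}$ of zero on an event $\mathcal E$ with $\mathbb Q(\mathcal E)\ge\frac12$.

On $\mathcal E$, every initial run of operations on machine $i$ with total mean $w$ has total duration within $\omega$ of
$$w-\sigma_ib\min\{w,L_i-w\}.\tag{5}$$
Here the change of sign near $L_i/2$ contributes an error of at most $2b$. In particular, $|W_i-L_i|\le\omega$. Also $\max_op_o\le\frac32+2\sqrt{3mvT}\le2\omega$. By (1),
$$Z^{\rm hs}\le T+(2C_0+1)\omega\quad\text{on }\mathcal E.\tag{6}$$

**The state at half time.** Work on $\mathcal E$ and put $R=(Z^\pi-T)^+$. Let $w_i$ be the total mean of the operations started on machine $i$ by time $T/2$, and let $d_i=\sigma_i(w_i-L_i/2)$. The started operations form a prefix of each job, so
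$$\sum_i|y_i|d_i=y\cdot(w-L/2)\le\sum_jg_j(y).\tag{7}$$

Note that $\min\{w_i,L_i-w_i\}=L_i/2-|d_i|$. If $\sigma_i=1$, the operations started on $i$ after $T/2$ have total duration at most $T/2+R$. If $\sigma_i=-1$, those started by $T/2$ have total duration at most $T/2+2\omega$. In either case, (5) gives
$$L_i/2-d_i+b\,(L_i/2-|d_i|)\le T/2+R+3\omega .$$
With $\alpha=bT/2-R-3\omega$, this implies $d_i+b|d_i|\ge\alpha-\frac34S_i$.

If $\alpha>0$, considering the two signs of $d_i$ gives $d_i\ge\frac23\alpha-\frac32S_i$. Then (7) yields
$$\tfrac23\alpha\le\sum_jg_j(y)+\tfrac32\sum_i|y_i|S_i\le3\Delta .$$
So $\alpha\le5\Delta$ in all cases. By the choice of $b$, we get $R\ge(2C_0+2)\omega$. With (6), this gives $Z^\pi-Z^{\rm hs}\ge\omega$ on $\mathcal E$.

By Cauchy–Schwarz and (4), $\mathbb P(\mathcal E)\ge\frac14e^{-b^2mT/\kappa^2}$. Since $Z^\pi\ge Z^{\rm hs}$ always, $\mathrm{Regret}(\pi)\ge\Gamma$. ∎

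### A.2 Proof of Proposition 1

Taking $y$ proportional to $(-1,1-\theta)$ makes every $g_j(y)$ zero, so $\Delta\le\theta N/2$. If $|y_1|\ge\frac14$, the slack term is at least $\theta N/8$. Otherwise $|y\cdot P_j|\ge\frac12$, and $\sum_jg_j(y)\ge N/4$. Thus $\Delta\ge\theta N/8$.

It suffices to prove $\mathrm{Regret}^\star\ge c/\theta-C$ for small $\theta$. Let $Y_k$ be the sum of the first $k$ durations started on machine 1, minus $k$. Under any policy, this is a random walk with steps $-\theta\pm\frac12$. At least $N-k+1$ jobs reach machine 2 no earlier than time $Y_k+k$. Hence $Z^\pi\ge N+Y_k$, while (1) gives $Z^{\rm hs}\le N+Y_N^++2C_0$.

Take $n=\lfloor1/(2\theta^2)\rfloor\le N/2$. The variable $Y_n$ has mean in $[-1/(2\theta),0]$ and standard deviation of order $1/\theta$. The independent increment $Y_N-Y_n$ has negative mean and standard deviation at least $c/\theta$. By the Berry–Esseen theorem, the event
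$$\{1/\theta\le Y_n\le2/\theta,\quad Y_N-Y_n\le-2/\theta\}$$
has probability at least $c$ for small $\theta$. On this event, $Z^\pi-Z^{\rm hs}\ge1/\theta-2C_0$. ∎

## B. Analysis of the WL Policy

### B.1 Proof Outline

The makespan of fixed sequences is the length of a longest path through the operations. A path gains by moving to machines that are running late, but each move costs a lag. We split each machine's noise into a part smaller than the local lag and a correction. The lags pay for the first part, however often the path moves. The expected total correction is small because the lags widen.

### B.2 Preliminaries and Helper Lemmas

A *reserve* of length $s_0>0$ and depth $\delta$ is a vector $a\in[0,1]^{\bar J}$ with
$$\sum_ja_jP_j=s_0\mathbf 1,\qquad\sum_ja_jg_j(y)\ge\delta\|y\|_1\quad\text{for all }y .$$
The whole instance is a reserve of length $T$ and depth $\Delta$.

**Lemma 1.** *A $(T,0)$-plan always exists. Given a reserve of length $s_0$ and depth $\delta>0$, there is an $(s,\varepsilon)$-plan with $s_0\le s\le\min\{2s_0,T\}$ and $\varepsilon s=\delta/(2K+2)$.*

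Fix the input of Algorithm 1. Put $T_+=T+K\lambda$ and $h=\varepsilon s/8$. For $t\in[0,T_+]$, define
$$\rho_+(t)=\min\{t,\ T_+-t,\ s/2\},\qquad\ell(t)=\lambda/2+\varepsilon\rho_+(t).$$
All planned times lie in $(0,T_+)$. Let $M_i(t)$ be the total mean of the operations on machine $i$ with $\tau_o\le t$. Let $x^{[i]}$ be the fluid path of the slack job of machine $i$.

**Lemma 2.** *(a) If consecutive operations of a job have planned times $\tau<\tau'$, then $\tau'-\tau\ge\ell(t)+\lambda/4$ for all $t\in[\tau,\tau']$.*

*(b) There are continuous, nondecreasing, piecewise linear functions $H_i$ and a set $\mathcal W$ of measure at most $4K\lambda$ such that, for every $i$,*
$$|M_i(t)-H_i(t)+S_ix^{[i]}(t)|\le B,\qquad H_i'\le1+2\cdot\mathbb 1_{\mathcal W}.$$
*In particular, the operations planned on one machine in an interval of length $\lambda$ have total mean at most $4\lambda$.*

For each machine, form two lists. The first contains its operations with $\tau_o\le T_+/2$, in processing order. The second contains the rest, in reverse order. Let $o^-$ denote the predecessor of $o$ in its list, and put $r_o=\ell(\tau_o)/8$. The radii $r_o$ are nondecreasing along each list.

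Starting each list from $D=0$, let $D_o$ be the projection of $D_{o^-}+e_o$ onto $[-r_o,r_o]$. Define
$$A_o=D_{o^-}+e_o-D_o,\qquad G=\sum_o|A_o|,\qquad\Xi=2\max_i|W_i-L_i| .$$

**Lemma 3.** *For all durations, $Z^{\rm WL}\le W+10K\lambda+2G+(\Xi-h)^+$.*

**Lemma 4.** *(a) If $\varepsilon=0$ and $\lambda=16B\sqrt T$, then $\mathbb EG\le C\sqrt T$.*

*(b) If $\varepsilon>0$ and $\lambda\ge1/\varepsilon$, then*
$$\mathbb EG\le C\lambda+CT_+\Big(\frac1h\max_o\mathbb P(|D_o|>h/8)+\mathbb E[X\mathbb 1\{X>h/8\}]\Big).$$

### B.3 Formal Proof of Theorem 2

The first inequality follows from $W\le Z^{\rm hs}$. Also $\mathbb E\Xi^2\le4mvT$.

If $\Delta<\sqrt T$, use a $(T,0)$-plan and $\lambda=16B\sqrt T$. Lemmas 3 and 4(a) give the bound $C\sqrt T$.

If $\Delta\ge\sqrt T$, apply Lemma 1 to the whole instance. This gives $s=T$, $\varepsilon=\Delta/((2K+2)T)$ and $h=\Delta/(16K+16)$. Take $\lambda=\max\{16B,1/\varepsilon\}$, so that $\lambda\le CT/\Delta$ and $T_+\le CT$.

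Since $\mathbb E[X\mathbb 1\{X>h/8\}]\le8v/h$, Lemma 4(b) gives $\mathbb EG\le CT/\Delta$. Also $\mathbb E(\Xi-h)^+\le\mathbb E\Xi^2/(4h)\le CT/\Delta$. Lemma 3 completes the proof. ∎

### B.4 Proofs of the Helper Lemmas

**Proof of Lemma 1.** For the first claim, take $a_j=1$ and $z_{jk}=\frac12$.

For the second, put $\beta=s_0/T$ if $s_0\le T/2$, and $\beta=1$ otherwise. Replace each $a_j$ by $a_j+\beta(1-a_j)$. The new reserve has depth at least $\delta$, because $g_j\ge0$. Its length is $s=s_0+\beta(T-s_0)\le\min\{2s_0,T\}$.

The lower bound on $a_j$ in (3) is equivalent to $(1-a_j)s\le4a_j(T-s)$. This is clear if $\beta=1$. Otherwise it follows from
$$1-a_j\le1-\beta,\qquad a_j\ge s_0/T,\qquad T-s\ge(1-\beta)T/2 .$$

Let $\mathcal Z$ be the set of arrays with $a_j\ge z_{j1}\ge\dots\ge z_{jk_j}\ge0$. Let $F(z)\in\mathbb R^m$ have coordinates $\sum_{(j,k)\text{ on }i}\mu_{jk}z_{jk}-s/2$. Then
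$$F(\mathcal Z)=\sum_ja_j\operatorname{conv}\{P_{jk}-P_j/2:\ 0\le k\le k_j\}.$$
This convex set has support function $\sum_ja_jg_j$, so it contains $[-\delta,\delta]^m$. It is contained in $[-s/2,s/2]^m$, so $2\delta\le s$.

Put $z^0_{jk}=a_j(1-k/(K+1))$. Choose $z^1\in\mathcal Z$ with $F(z^1)=-(2\delta/s)F(z^0)$. With $\eta=2\delta/(s+2\delta)\ge\delta/s$, the array $z=(1-\eta)z^1+\eta z^0$ satisfies
$$F(z)=0,\qquad z_{jk}-z_{j,k+1}\ge\eta a_j/(K+1).$$
This is a plan with $\varepsilon=\delta/((2K+2)s)\le1/(4K)$. ∎

**Proof of Lemma 2.** (a) By (3), every path of job $j$ has slope at most $4a_j/s$. With $\rho(t)=\min\{t,T-t,s/2\}$, we also have
$$x_{jk}(t)-x_{j,k+1}(t)\ge4\varepsilon a_j\rho(t)/s\qquad(0\le t\le T).$$
Let $\phi\le\phi'$ be the first times at which $x_{jk}$ and $x_{j,k+1}$ reach $u_j$. For $\zeta\in[\phi,\phi']$,
$$\frac{4\varepsilon a_j\rho(\zeta)}s\le[x_{jk}(\zeta)-u_j]+[u_j-x_{j,k+1}(\zeta)]\le\frac{4a_j}s(\phi'-\phi).$$
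Given $t\in[\tau,\tau']$, take $\zeta=\min\{t,\phi'\}$. Then $\zeta\le t\le\zeta+K\lambda$, so $\rho_+(t)\le\rho(\zeta)+K\lambda$. Therefore
$$\tau'-\tau=\phi'-\phi+\lambda\ge\varepsilon\rho_+(t)-\varepsilon K\lambda+\lambda\ge\ell(t)+\lambda/4 .$$

(b) For a job of length $k$, the constraints (3) define a polytope in $\mathbb R^{k+1}$ by $k+3$ inequalities. It has at most $\binom{k+3}2$ vertices.

At a vertex of (2)–(3), at most $2m$ jobs fail to be at a vertex of their own polytope. Indeed, each such job supplies a two-sided feasible direction. If there were more than $2m$ of them, a nonzero combination would preserve the $2m$ equations (2). So there are at most $2m+K\binom{K+3}2$ groups.

Within a group, the Steinitz ordering gives, for every $x\in[0,1]$,
$$\Big\|\sum_{j:\,u_j\le x}V_j-x\sum_jV_j\Big\|_\infty\le mK+1 .$$
Moreover, $\tau_{jk}\le t$ exactly when $u_j\le x_{jk}(t-(k-1)\lambda)$, and these paths are common to the group. Summing over groups and over $k$ gives the first bound, with
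$$H_i(t)=\sum_{(j,k)\text{ on }i,\ j\in\bar J}\mu_{jk}\,x_{jk}(t-(k-1)\lambda).$$

Let $\mathcal W$ be the union of the intervals $[t_0,t_0+K\lambda]$ for $t_0\in\{0,s/2,T-s/2,T\}$. Outside $\mathcal W$, all shifted arguments lie on the same linear piece, so $H_i'\le1$. Everywhere, $H_i'$ is at most the sum of the rates of the three pieces, which is at most $3$. The last claim follows from $3\lambda+2B\le4\lambda$. ∎

**Proof of Lemma 3.** Join consecutive operations of each job, and consecutive operations of each machine sequence, by arcs. The makespan is the largest total duration of a directed path.

Split such a path at its job arcs into runs $q=1,\dots,Q$, on machines $i_q$. For $q<Q$, let $\beta_q$ be the last planned time in run $q$. For $q>1$, let $\alpha_q$ be the first planned time in run $q$, minus $\lambda/4$. Put $\alpha_1=0$ and $\beta_Q=T_+$. Durations are nonnegative, so run $q$ is no longer than the total duration planned on $i_q$ in $(\alpha_q,\beta_q]$.

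By Lemma 2(a), each gap $[\beta_q,\alpha_{q+1}]$ has length at least $\ell(t)$ for every $t$ in it. Let $\Lambda$ be the total length of the gaps, so $\Lambda\ge(Q-1)\lambda/2$. Call run $q$ *central* if $\alpha_q\le T_+/2<\beta_q$. There is at most one central run.

*Means.* By Lemma 2(b), the means contribute at most
$$T_++8K\lambda-\Lambda+2BQ-\sum_qS_{i_q}\big[x^{[i_q]}(\beta_q)-x^{[i_q]}(\alpha_q)\big].$$
Since $\lambda\ge16B$, we have $2BQ\le\lambda/8+\Lambda/4$.

*Noise.* Let $\xi_i(t)$ be the sum of $e_o$ over operations on machine $i$ with $\tau_o\le t$. The following sums are also over machine $i$. By construction,
$$\Big|\xi_i(t)-\sum_{\tau_o\le t}A_o\Big|\le\frac{\ell(t)}8\qquad(t\le T_+/2),$$
$$\Big|W_i-L_i-\xi_i(t)-\sum_{\tau_o>t}A_o\Big|\le\frac{\ell(t)}8\qquad(t\ge T_+/2).$$
Apply these bounds at both ends of every run. The terms $A_o$ contribute at most $G$ over the noncentral runs, and at most $G$ for the central run. The errors $\ell/8$ total at most $\Lambda/4+\lambda/8$. A central run on machine $i$ also contributes $W_i-L_i$.

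Adding the two parts, the path length is at most $10K\lambda+2G+U$. If no run is central, $U=T-\Lambda/2$. If run $q$ on machine $i$ is central,
$$U=T-\Lambda/2+W_i-L_i-(1-f)S_i,\qquad f=x^{[i]}(\alpha_q)+1-x^{[i]}(\beta_q)\in[0,1].$$
It remains to show $U\le W+(\Xi-h)^+$. Looking at a bottleneck machine shows that $W\ge T-\Xi/2$.

If no run is central, then $T_+/2$ lies in a gap. So $\Lambda\ge\varepsilon s/2$, and $U\le T-h\le W+\Xi-h$.

Suppose run $q$ is central. The path $x^{[i]}$ takes values in $[0,1]$ and has slope at most $4/s$. Hence
$$f\le\frac4s\,[\rho_+(\alpha_q)+\rho_+(\beta_q)].$$
Each of $\alpha_q,\beta_q$ is either an end of the horizon, where $\rho_+=0$, or an end of a gap. The two gaps are distinct. So $\varepsilon[\rho_+(\alpha_q)+\rho_+(\beta_q)]\le\Lambda$, which gives $\Lambda/2\ge hf$. Therefore
$$U\le T+W_i-L_i-\min\{S_i,h\}.$$
If $S_i\le h$, the right side equals $W_i$. Otherwise it is at most $W+\Xi-h$. ∎

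**Proof of Lemma 4.** For $r>0$, define
$$f_r(x)=\begin{cases}0,&|x|\le r/2,\\(|x|-r/2)^2/r,&r/2\le|x|\le r,\\|x|-3r/4,&|x|\ge r.\end{cases}$$
This function is nonnegative and nonincreasing in $r$. Its derivative is bounded by one and is $(2/r)$-Lipschitz. Also
$$f_{r_o}(D_{o^-}+e_o)=f_{r_o}(D_o)+|A_o| .$$

Consider the Taylor remainder $f_r(D+e)-f_r(D)-f_r'(D)e$. It is at most $\min\{e^2/r,\,2|e|\}$, and it vanishes if $|D|,|e|\le r/4$. The variable $e_o$ has mean zero and is independent of $D_{o^-}$. Take expectations and telescope along each list, using the monotonicity of the radii. With Assumption 1 and $\mu_o\le1$, we obtain
$$\mathbb EG\le\sum_o\mu_o\Big(\frac v{r_o}\,\mathbb P(|D_{o^-}|>r_o/4)+2\,\mathbb E[X\mathbb 1\{X>r_o/4\}]\Big).\tag{8}$$

Divide each list into windows. Window $n$ contains the operations with $\min\{\tau_o,T_+-\tau_o\}\in[n\lambda,(n+1)\lambda)$, for $0\le n\le T_+/(2\lambda)$. Its total mean is at most $4\lambda$, and its radii are at least
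$$R_n=\tfrac18\big(\lambda/2+\varepsilon\min\{n\lambda,s/2\}\big).$$
Projection reduces absolute values. So throughout window $n$, we have $\mathbb ED_{o^-}^2\le4v\lambda(n+1)$.

(a) Here $R_n=\lambda/16$. Bound the probability in (8) by one, and use $\mathbb E[X\mathbb 1\{X>x\}]\le v/x$. Each window contributes at most $C$, and there are at most $C\sqrt T$ windows.

(b) If $n\lambda\le s/2$, then $R_n\ge(\lambda+n)/16$. By Chebyshev's inequality, these windows contribute at most
$$C\sum_{n\ge0}\frac{\lambda^2(n+1)}{(\lambda+n)^3}+C\lambda\sum_{n\ge0}\mathbb E\big[X\mathbb 1\{X>(n+1)/64\}\big]\le C\lambda+64Cv\lambda .$$
Each list has at most $T_+/(2\lambda)$ other windows, and in them $R_n\ge h/2$. Their contribution to (8) gives the remaining term. ∎

## C. Proof of Theorem 3

The lower bound is Theorem 1. For $\Delta<\sqrt T$, the upper bound follows from Theorem 2. Assume $\Delta\ge\sqrt T$.

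**A short reserve carries the full depth.** Add $m$ slack types of unit mean, and represent slack job $i$ by $S_i$ units of type $i$. Let $\nu$ be the resulting vector of multiplicities, indexed by types $r$.

Subdivide the sphere $\|y\|_1=1$ into finitely many polytopes on which all the functions $g_r$ are linear. Let $\mathcal Y$ be the set of their vertices. For any weights $\nu'$, the minimum of $\sum_r\nu'_rg_r$ on the sphere is attained in $\mathcal Y$. Consider
$$\mathcal K=\Big\{(\nu',s,\delta)\ge0:\ \sum_r\nu'_rP_r=s\mathbf 1,\quad\sum_r\nu'_rg_r(y)\ge\delta\ \text{ for all }y\in\mathcal Y\Big\}.$$
This polyhedral cone depends only on the product line. Fix a finite set of generators, and let $C_1$ be the largest ratio $s/\delta$ among those with $\delta>0$.

Write $(\nu,T,\Delta)\in\mathcal K$ as a nonnegative combination of generators, and delete the terms with $\delta=0$. This leaves $(\nu',s_0,\Delta)\in\mathcal K$ with $\nu'\le\nu$ and $0<s_0\le C_1\Delta$. Set $a_j=\nu'_r/\nu_r$ for jobs of type $r$, with $0/0=0$. This is a reserve of length $s_0$ and depth $\Delta$.

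Lemma 1 now gives a plan with $\varepsilon\ge c$ and $h=\Delta/(16K+16)$. Take $\lambda=\max\{16B,1/\varepsilon\}\le C$.

**Light tails.** We may choose $X$ with a finite exponential moment. Then $\mathbb Ee^{\pm\theta e_o}\le e^{C\theta^2\mu_o}$ for $0\le\theta\le c$. By independence,
$$\mathbb E\cosh\theta(D_{o^-}+e_o)\le e^{C\theta^2\mu_o}\,\mathbb E\cosh\theta D_{o^-}.$$
Projection does not increase the hyperbolic cosine. Let $w$ bound the total mean of the list up to and including $o$. Induction and Markov's inequality give
$$\mathbb P(|D_{o^-}+e_o|>x)\le2e^{-c\min\{x^2/w,\,x\}}.\tag{9}$$
The same bound holds for $|D_o|$, and for $|W_i-L_i|$ with $w=T$.

Since $c\sqrt T\le h\le T$ and $T_+\le CT$, Lemma 4(b) gives
$$\mathbb EG\le C+C\sqrt Te^{-c\Delta^2/T}+CTe^{-c\sqrt T}.$$
Integrating the tail of $\Xi$ gives $\mathbb E(\Xi-h)^+\le C\sqrt Te^{-c\Delta^2/T}+C$. Lemma 3 completes the proof. ∎

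## D. Proofs of the Corollaries

**Proof of Corollary 1.** We have $T=NT_1$ and $\Delta=N\Delta_1$, where $T_1,\Delta_1$ refer to one copy. By Theorems 1 and 2, it suffices to show that $\Delta_1=0$ exactly when $\mathbf 1$ lies on the boundary of $\mathcal C$.

By Definition 1, $\Delta_1=0$ exactly when some $y\ne0$, supported on the bottlenecks, has $g_j(y)=0$ for all $j$. This means that $y\cdot P_j=0$ and $y\cdot P_{jk}\le0$ for all $j,k$.

On the bottleneck coordinates, $\sum_jP_j=T_1\mathbf 1$. So these conditions are equivalent to $y\cdot\mathbf 1=0$ and $y\cdot P_{jk}\le0$ for all $j,k$. Such a $y$ is precisely a supporting hyperplane of $\mathcal C$ at $\mathbf 1$. With a unique bottleneck, $\mathcal C=[0,\infty)$, and $1$ is an interior point. ∎

**Proof of Corollary 2.** The finitely many $N$ with $\Delta<\sqrt T$ are covered by $Z^{\rm WL}\le\sum_op_o$. For the other $N$, the schedule of Theorem 2 has $s=T$, $\varepsilon\ge c$, $\lambda\le C$ and $h\ge cT$.

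Use the windows from the proof of Lemma 4. Each contains at most $C$ operations, and $R_n\ge c(n+1)$. By (9), an operation in window $n$ has $A_o\ne0$ with probability at most $2e^{-c(n+1)}$. So, except with probability $Ce^{-cn}$, all corrections in windows $n$ and beyond vanish.

Since $|A_o|\le|e_o|$, on this event $G$ is bounded by the sum of $|e_o|$ over the earlier windows. This sum has at most $Cn$ independent terms with finite exponential moments. It exceeds a suitable multiple of $n$ with probability at most $e^{-n}$. Hence $\mathbb P(G>x)\le Ce^{-cx}$.

Finally, $h\ge cT$ and the tail bound for $W_i-L_i$ give $\mathbb P(\Xi>h+x)\le Ce^{-cx}$. Lemma 3 completes the proof. ∎
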